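\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\SDif}{\mathcal{S}_{\mathrm{Dif}}}
\newcommand{\SDisc}{\mathcal{S}_{\mathrm{Disc}}}
\newcommand{\SNeu}{\mathcal{S}_{\mathrm{Neu}}}
\newcommand{\FDif}{F_{\mathrm{Dif}}}

\title[Long jumps exclusion with a slow barrier: a short proof]{Hydrodynamics of the long jumps symmetric exclusion\\ with a slow barrier: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
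We give a short proof of the hydrodynamic limit, due to Cardoso, Gon\c calves and Jim\'enez-Oviedo, of the symmetric exclusion process on $\Z^d$ whose jumps of length $r$ have rate proportional to $r^{-\gamma-1}$, $\gamma\geq 2$, and are slowed down by $\alpha n^{-\beta}$ when they cross a hyperplane. The limit is the heat equation, with Neumann boundary conditions on the hyperplane when the barrier is strong. Duality reduces the problem to one random walk on $\Z$, which we compare with the heat flow through a single energy inequality. The entropy bound on the initial distribution, previously required for $\beta\in[0,1)$ unless $(\alpha,\beta)=(1,0)$, is removed.
\end{abstract}

\maketitle

\section{Introduction}

A central problem of statistical mechanics is to recover the macroscopic evolution of a conserved quantity from the random motion of a large number of particles. The exclusion process of Spitzer \cite{spitzer}, where each site of a lattice holds at most one particle, is a standard setting for this problem. Its density of particles, suitably rescaled, converges to the solution of a partial differential equation, and such a result is called a \textit{hydrodynamic limit}.

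A microscopic defect may survive in the limit as a boundary condition. For nearest-neighbor jumps this was shown in \cite{FGN} for slow bonds and in \cite{FT} for a slow membrane. Long jumps across a slow barrier in $\Z$ were treated in \cite{CGJ1}. In \cite{CGJ}, Cardoso, Gon\c calves and Jim\'enez-Oviedo considered the model in $\Z^d$ where particles jump along the coordinate axes, with rates proportional to $r^{-\gamma-1}$ for length $r$ and $\gamma\geq2$, and where jumps across a hyperplane carry the factor $\alpha n^{-\beta}$. They obtained the heat equation in $\R^d$ for $\beta<1$, and Neumann boundary conditions for $\beta>1$ and for $(\beta,\gamma)=(1,2)$. Their proof follows the entropy method of \cite{GPV}. It goes through tightness, replacement lemmas, Dirichlet form bounds for non-invariant product measures and energy estimates for the limit points. In several regimes it needs a bound on the relative entropy of the initial distribution.

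In this article we prove both main theorems of \cite{CGJ} without these steps and without the entropy bound. A variance estimate replaces the particle system by one random walk. The coordinates of this walk are independent, so it is enough to work on $\Z$. There we differentiate the squared $\ell^2$ distance between the semigroup of the walk and the explicit heat flow. The barrier produces one error term. If the barrier is strong, this term is small because the heat flow is flat at the origin. If it is weak, the term is absorbed by the Dirichlet form of the walk.

The reduction to one walk is not new. It is due to Nagy \cite{nagy} and Faggionato \cite{F07}, and it is stated for general graphs in \cite{F10}, whose Section 3 contains the variance computation that we redo in Proposition \ref{propvar}; see \cite{jara} for a related reduction. These general criteria take the convergence of the walk, or of its Dirichlet form, as a hypothesis. For the nearest-neighbor walk with a slow bond, convergence was proved by Erhard, Franco and da Silva \cite{EFS} by means of local times. Our contribution is the direct proof of convergence for long jumps in Section \ref{secenergy}. It uses the classical consistency and stability scheme for finite differences (see \cite{MMM} for a version at the level of particle systems). Two of its ingredients have counterparts in Section 6 of \cite{CGJ}: cutting the jumps at a mesoscopic length, and splitting the shorter ones into nearest-neighbor steps. No result of these works is used in our proofs. The critical case $\beta=1$, $\gamma>2$ lies outside the theorems of \cite{CGJ}, and we do not treat it either.

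The article is organized as follows. Section \ref{secres} contains the model, the hydrodynamic equations and the theorem. In Section \ref{secchar} we deduce the theorem from two propositions, which are proved in Sections \ref{secvar} and \ref{secenergy}. Appendix \ref{appuniq} identifies the weak solutions, and Appendix \ref{appdisc} contains an elementary computation for the walk without barrier.

\section{Statement of results}\label{secres}

\subsection{The model}

Fix $d\geq1$, $\gamma\geq2$, $\alpha>0$, $\beta\geq0$ and $T>0$. The scaling parameter is an integer $n\geq3$. Points of $\R^d$ carry a hat, as in $\hat u=(\hat u_\star,u_d)$ with $\hat u_\star\in\R^{d-1}$, and $\hat e_1,\dots,\hat e_d$ is the canonical basis. Let $q(0)=0$ and
\[
q(r):=\frac{c_\gamma}{d}\,|r|^{-\gamma-1},\qquad r\in\Z\setminus\{0\}.
\]
Put $p(r\hat e_j):=q(r)$ for $1\le j\le d$, and $p:=0$ off the axes. The constant $c_\gamma$ makes $p$ a probability. A bond $\{\hat x,\hat y\}$ of $\Z^d$ is \textit{slow} if $\min\{x_d,y_d\}<0\leq\max\{x_d,y_d\}$, and \textit{fast} otherwise. We set $\xi^n_{\hat x,\hat y}:=a_n:=\alpha n^{-\beta}$ on slow bonds and $\xi^n_{\hat x,\hat y}:=1$ on fast bonds. The time scale and the diffusion coefficient are
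\[
\Theta(n):=\begin{cases}n^2,&\gamma>2,\\ n^2/\log n,&\gamma=2,\end{cases}
\qquad\qquad
\kappa:=\begin{cases}\sum_{r\geq1}r^2q(r),&\gamma>2,\\ c_2/d,&\gamma=2.\end{cases}
\]
This $\kappa$ is the constant $\kappa_\gamma$ of \cite{CGJ}. Write $c_n(\hat x,\hat y):=\Theta(n)\,p(\hat y-\hat x)\,\xi^n_{\hat x,\hat y}$. The accelerated exclusion process $(\eta^n_t)_{t\geq0}$ on $\Omega:=\{0,1\}^{\Z^d}$ is the Feller process generated by the closure in $C(\Omega)$ of the operator
\[
\mathcal L_nF(\eta):=\sum_{\{\hat x,\hat y\}}c_n(\hat x,\hat y)\,[F(\eta^{\hat x,\hat y})-F(\eta)],\qquad F\text{ local},
\]
see \cite[Chapter I]{liggett}. Here $\eta^{\hat x,\hat y}$ is $\eta$ with the values at $\hat x$ and $\hat y$ exchanged. We write $\mathbb P_{\mu}$ and $\mathbb E_\mu$ when the initial distribution is $\mu$. We consider two regimes:
\[
\textbf{(I)}\quad \beta\in[0,1);\qquad\qquad \textbf{(II)}\quad \beta>1,\ \text{ or }\ (\beta,\gamma)=(1,2).
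\]
They are distinguished by the strength of the barrier:
\begin{equation}\label{lambda}
\lambda_n:=\frac{a_n\Theta(n)}{n}\longrightarrow\begin{cases}\infty&\text{in regime (I)},\\ 0&\text{in regime (II)}.\end{cases}
\end{equation}

\subsection{Notation}

For functions on $\Z^d$, let
\[
\langle f,h\rangle_n:=\frac1{n^d}\sum_{\hat x}f(\hat x)h(\hat x),\qquad \|f\|_{1,n}:=\langle|f|,1\rangle_n,\qquad \|f\|_{2,n}^2:=\langle f,f\rangle_n .
\]
When a discrete norm or operator is applied to a function $G$ on $\R^d$, it acts on $\hat x\mapsto G(\hat x/n)$. Thus the empirical measure $\pi^n_t$ is given by $\langle\pi^n_t,G\rangle=\langle\eta^n_t,G\rangle_n$. The symbol $\lesssim$ hides a constant which may depend on the fixed parameters and on the test function, but not on $n$ or on the time in $[0,T]$.

\begin{definition}
Probability measures $(\mu_n)$ on $\Omega$ are \textit{associated} to a measurable profile $g:\R^d\to[0,1]$ if, for every $G\in C_c(\R^d)$, $\langle\eta,G\rangle_n$ converges to $\int gG$ in $\mu_n$-probability.
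\end{definition}

A single particle has generator and Dirichlet form
\[
\mathbb A_nf(\hat x):=\sum_{\hat y}c_n(\hat x,\hat y)[f(\hat y)-f(\hat x)],\qquad
\mathcal E_n(f):=-\langle f,\mathbb A_nf\rangle_n=\frac1{n^d}\sum_{\{\hat x,\hat y\}}c_n(\hat x,\hat y)[f(\hat y)-f(\hat x)]^2 .
\]
For fixed $n$, $\mathbb A_n$ is bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$. The semigroup $P^n_t:=e^{t\mathbb A_n}$ has a symmetric Markov kernel, so it preserves positivity and total mass, and it contracts these three norms.

We now define its continuous counterpart. Let $\chi_+$ and $\chi_-$ be the indicators of the half-spaces $\{u_d\geq0\}$ and $\{u_d<0\}$. Let $\mathfrak r(\hat u_\star,u_d):=(\hat u_\star,-u_d)$, and let $E_\pm f:=\chi_\pm f+(\chi_\pm f)\circ\mathfrak r$ be the even extensions of $f$ from the two half-spaces. Denote by $T_t=e^{t\kappa\Delta}$ the convolution with the Gaussian kernel $k_t$, and put $P_0f:=f$ and, for $t>0$,
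\begin{equation}\label{defP}
P_tf:=\begin{cases}T_tf&\text{in regime (I)},\\ \chi_-T_tE_-f+\chi_+T_tE_+f&\text{in regime (II)}.\end{cases}
\end{equation}
In regime (II), the kernel of $P_t$ is $k_t(\hat u-\hat v)+k_t(\hat u-\mathfrak r\hat v)$ if $\hat u,\hat v$ lie in the same half-space, and zero otherwise. In both regimes the kernel is therefore symmetric and Markov.

Suppose that $\varphi\in C_c^\infty(\R^d)$ is supported in the interior of the half-space with indicator $\chi_\pm$. Then
\begin{equation}\label{chiV}
P_s\varphi=\chi V_s,\qquad\text{where}\quad(\chi,V_s):=\begin{cases}(1,\,T_s\varphi)&\text{in regime (I)},\\ (\chi_\pm,\,T_sE_\pm\varphi)&\text{in regime (II)}.\end{cases}
\end{equation}
The function $V$ is smooth, solves $\partial_sV=\kappa\Delta V$, and is bounded in the Schwartz space uniformly in $s\in[0,T]$. In regime (II) it is even in $u_d$.

\subsection{Hydrodynamic equations}

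We use the notions of weak solution of \cite{CGJ}. The spaces of test functions are
\begin{gather*}
\SDif:=C_c^{1,2}([0,\infty)\times\R^d),\qquad \SDisc:=\{\chi_-G^-+\chi_+G^+:\ G^\pm\in\SDif\},\\
\SNeu:=\{G\in\SDisc:\ \partial_{\hat e_d}G^\pm_s(\hat u_\star,0)=0\ \text{ for all } s\in[0,T],\ \hat u_\star\in\R^{d-1}\}.
\end{gather*}
For $G\in\SDisc$, put $\mathbb L_\Delta G:=\chi_-\Delta G^-+\chi_+\Delta G^+$ and
\[
\FDif(t,\rho,G):=\int_{\R^d}\rho_tG_t-\int_{\R^d}gG_0-\int_0^t\int_{\R^d}\rho_s\,(\partial_s+\kappa\mathbb L_\Delta)G_s\,d\hat u\,ds .
\]

\begin{definition}\label{defweak}
Let $g:\R^d\to[0,1]$ and $\rho:[0,T]\times\R^d\to[0,1]$ be measurable. We call $\rho$ a weak solution, with initial condition $g$, of
\begin{itemize}
\item[(H)] the heat equation $\partial_t\rho=\kappa\Delta\rho$, if $\FDif(t,\rho,G)=0$ for all $t\in[0,T]$ and $G\in\SDif$;
\item[(N)] the heat equation with Neumann conditions $\partial_{\hat e_d}\rho_t(\hat u_\star,0^\pm)=0$, if $\FDif(t,\rho,G)=0$ for all $t\in[0,T]$ and $G\in\SNeu$;
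\item[(N$'$)] the Neumann problem in the sense of traces, for $d=1$, if for a.e.\ $s$ the function $\rho_s$ is of Sobolev class $H^1$ on an interval $(-b,0)$ and on an interval $(0,b)$, and if for all $t\in[0,T]$ and $G\in\SDisc$
\[
\FDif(t,\rho,G)=\kappa\int_0^t\big[\rho_s(0^+)\,\partial_uG_s(0^+)-\rho_s(0^-)\,\partial_uG_s(0^-)\big]\,ds .
\]
\end{itemize}
\end{definition}

The following lemma is proved in Appendix \ref{appuniq}. Uniqueness means equality almost everywhere in space, at every time.

\begin{lem}\label{lemuniq}
The function $\rho_t:=P_tg$ is the unique weak solution of \textup{(H)} in regime \textup{(I)}, and of \textup{(N)} in regime \textup{(II)}. In regime \textup{(II)} with $d=1$, it is also the unique weak solution of \textup{(N$'$)}.
\end{lem}

\subsection{Main result}

\begin{thm}[Hydrodynamic limit]\label{main}
Let $d\geq1$, $\gamma\geq2$ and $\alpha>0$, and assume \textup{(I)} or \textup{(II)}. Let $(\mu_n)$ be associated to a measurable profile $g:\R^d\to[0,1]$. Then, for all $t\in[0,T]$, $G\in C_c(\R^d)$ and $\delta>0$,
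\begin{equation}\label{hl}
\lim_{n\to\infty}\mathbb P_{\mu_n}\Big(\Big|\langle\pi^n_t,G\rangle-\int_{\R^d}G(\hat u)\rho_t(\hat u)\,d\hat u\Big|>\delta\Big)=0,
\end{equation}
where $\rho$ is the unique weak solution of \textup{(H)} in regime \textup{(I)}, and of \textup{(N)} in regime \textup{(II)}. In the latter case, if $d=1$, $\rho$ is also the unique weak solution of \textup{(N$'$)}.
\end{thm}

Regime (II) is the set $R_0$ of \cite{CGJ}. Hence Theorem \ref{main} contains every case of the two theorems in Section 2.4 of that work, with and without an entropy bound.

\section{Characterization of the limit}\label{secchar}

The proof rests on two propositions. The first one, proved in Section \ref{secvar}, replaces the particle system by a single walk.

\begin{prop}\label{propvar}
For every probability measure $\mu$ on $\Omega$, every $f\in\ell^1(\Z^d)$ and every $t\geq0$,
\[
\mathbb E_\mu\Big[\big(\langle\eta^n_t,f\rangle_n-\langle\eta^n_0,P^n_tf\rangle_n\big)^2\Big]\leq\frac{\|f\|_{2,n}^2}{2n^d}.
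\]
\end{prop}

The second one, proved in Section \ref{secenergy}, concerns one coordinate of this walk. For $f:\Z\to\R$, define
\[
K_nf(x):=\Theta(n)\sum_{y\in\Z}q(y-x)[f(y)-f(x)],\qquad A_n:=K_n+(a_n-1)S_n,
\]
where $S_nf(x)$ is the same sum restricted to those $y$ for which $\{x,y\}$ is slow. We use the notation of Section \ref{secres} on $\Z$ and $\R$ as well, with $q$ and $\kappa$ unchanged. Let $\mathcal D$ be the set of nonnegative $\varphi\in C_c^\infty(\R)$ supported in $(-\infty,0)$ or in $(0,\infty)$.

\begin{prop}\label{propwalk}
In both regimes, $\|e^{tA_n}\varphi-P_t\varphi\|_{1,n}\to0$ for every $\varphi\in\mathcal D$ and $t\in[0,T]$.
\end{prop}

The choice $(\alpha,\beta)=(1,0)$ gives in particular $\|e^{tK_n}\varphi-T_t\varphi\|_{1,n}\to0$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemuniq}, we must prove \eqref{hl} with $\rho_t=P_tg$. We will approximate test functions twice, by means of the following fact. If $H$ is continuous off $\{u_d=0\}$ and $|H(\hat u)|\lesssim(1+|\hat u|)^{-d-1}$, then convergence of Riemann sums gives
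\begin{equation}\label{riemann}
\varlimsup_{n\to\infty}\ \sup_{\eta\in\Omega}|\langle\eta,H\rangle_n|\leq\lim_{n\to\infty}\|H\|_{1,n}=\|H\|_{L^1}.
\end{equation}
The span of the products $\varphi_1\otimes\dots\otimes\varphi_d$, with $\varphi_j\in\mathcal D$, is dense in $L^1(\R^d)$, since it approximates indicators of boxes. By \eqref{riemann} and $0\leq\rho_t\leq1$, we may thus assume that $G$ is such a product.

The operator $\mathbb A_n$ is the sum of $K_n$ acting on each of the first $d-1$ coordinates and of $A_n$ acting on the last one. These bounded operators commute, so
\[
P^n_tG=e^{tK_n}\varphi_1\otimes\dots\otimes e^{tK_n}\varphi_{d-1}\otimes e^{tA_n}\varphi_d,\qquad
P_tG=T_t\varphi_1\otimes\dots\otimes T_t\varphi_{d-1}\otimes P_t\varphi_d .
\]
All factors are bounded in $\|\cdot\|_{1,n}$. Replacing them one at a time and using Proposition \ref{propwalk}, we get $\|P^n_tG-P_tG\|_{1,n}\to0$. Since $0\le\eta^n_0\le1$, Proposition \ref{propvar} then shows that
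\[
\langle\pi^n_t,G\rangle-\langle\eta^n_0,P_tG\rangle_n\longrightarrow0\quad\text{in probability}.
\]
Finally, approximate $P_tG$ in $L^1$ by functions in $C_c(\R^d)$. By \eqref{riemann} and the hypothesis on $(\mu_n)$, $\langle\eta^n_0,P_tG\rangle_n$ converges in probability to $\int g\,P_tG=\int G\,P_tg$.
\end{proof}

\section{An $L^2(\mathbb P_\mu)$ estimate}\label{secvar}

\begin{proof}[Proof of Proposition \ref{propvar}]
Let $F_f(\eta):=\langle\eta,f\rangle_n$. An exchange along $\{\hat x,\hat y\}$ changes $F_f$ by $-n^{-d}[f(\hat y)-f(\hat x)][\eta(\hat y)-\eta(\hat x)]$. Hence, for finitely supported $f$,
\begin{equation}\label{gen}
\mathcal L_nF_f=F_{\mathbb A_nf},\qquad \mathcal L_n(F_f^2)=2F_fF_{\mathbb A_nf}+\Gamma_f,
\end{equation}
where
\[
\Gamma_f(\eta):=\frac1{n^{2d}}\sum_{\{\hat x,\hat y\}}c_n(\hat x,\hat y)[f(\hat y)-f(\hat x)]^2[\eta(\hat y)-\eta(\hat x)]^2\leq\frac{\mathcal E_n(f)}{n^d}.
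\]
The maps $f\mapsto F_f$, $F_{\mathbb A_nf}$, $\Gamma_f$ are continuous from $\ell^1$ to $C(\Omega)$, and the generator is closed. So $F_f$ and $F_f^2$ belong to its domain and satisfy \eqref{gen} for every $f\in\ell^1$.

Start the process from a configuration $\eta$ and put $h_s:=P^n_{t-s}f$. This is a $C^1$ curve in $\ell^1$ with $\partial_sh_s=-\mathbb A_nh_s$. By \eqref{gen},
\[
\frac d{ds}\mathbb E_\eta[F_{h_s}(\eta^n_s)]=0,\qquad
\frac d{ds}\mathbb E_\eta[F_{h_s}(\eta^n_s)^2]=\mathbb E_\eta[\Gamma_{h_s}(\eta^n_s)]\leq\frac{\mathcal E_n(h_s)}{n^d}=\frac1{2n^d}\frac d{ds}\|h_s\|_{2,n}^2 .
\]
Integrating over $[0,t]$, we find that $\langle\eta^n_t,f\rangle_n$ has mean $\langle\eta,P^n_tf\rangle_n$ and variance at most $\|f\|_{2,n}^2/(2n^d)$. It remains to average over $\eta$ with respect to $\mu$.
\end{proof}

\section{Energy estimate}\label{secenergy}

In this section all functions are defined on $\Z$ or $\R$, and $\mathcal E_n(f)=-\langle f,A_nf\rangle_n$. We separate short and long jumps at the length $\ell_n:=n/(\log n)^2$. Define, for $r\geq1$,
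\[
w_n(r):=\frac{\Theta(n)}n\,r\,q(r)\min\Big\{\frac rn,1\Big\},\qquad \kappa_n:=\sum_{r\leq\ell_n}w_n(r),\qquad \tau_n:=\sum_{r>\ell_n}w_n(r),
\]
and $\ve_n:=|\kappa_n-\kappa|+\tau_n+1/\log n$. The choice of $\ell_n$ ensures that
\begin{equation}\label{ell}
\frac{\ell_n}{n}\leq\frac{n\ell_n}{\Theta(n)}\leq\ve_n .
\end{equation}
The next lemma does not involve the barrier. Its proof is in Appendix \ref{appdisc}.

\begin{lem}\label{lemdisc}
We have $\ve_n\to0$. Moreover, if $V\in C^3(\R)$ and $|V^{(k)}(u)|\leq M/(1+u^2)$ for $0\leq k\leq3$, then $\|K_nV-\kappa V''\|_{1,n}\lesssim M\ve_n$.
\end{lem}

To estimate the barrier, let $\osc_r(f)$ be the maximum of $|f(y)-f(x)|$ over the pairs $x<0\leq y$ with $y-x=r$. There are exactly $r$ such pairs. Therefore, for bounded $f$ and $h$,
\begin{equation}\label{barrier}
\begin{split}
|\langle f,S_nh\rangle_n|&=\frac{\Theta(n)}n\Big|\sum_{x<0\leq y}q(y-x)[f(y)-f(x)][h(y)-h(x)]\Big|\\
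&\leq\frac{\Theta(n)}n\sum_{r\geq1}r\,q(r)\osc_r(f)\osc_r(h).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{propwalk}]
Write $P_s\varphi=\chi V_s$ as in \eqref{chiV}, and let
\[
f_s:=e^{sA_n}\varphi-\chi V_s .
\]
This is a $C^1$ curve in $\ell^1(\Z)$, with $f_0=0$ and $\|f_s\|_\infty\leq\|\varphi\|_\infty$. The operator $K_n-S_n$ only involves fast bonds, so it commutes with multiplication by $\chi$. Since $A_n=(K_n-S_n)+a_nS_n$, we obtain
\[
\partial_sf_s=A_nf_s+\chi\,(K_nV_s-\kappa V_s'')+B_s,\qquad B_s:=a_nS_n(\chi V_s)-\chi S_nV_s .
\]
Taking the scalar product with $f_s$ and applying Lemma \ref{lemdisc} gives
\begin{equation}\label{energy}
\frac12\frac d{ds}\|f_s\|_{2,n}^2\leq-\mathcal E_n(f_s)+\langle f_s,B_s\rangle_n+C\ve_n .
\end{equation}
Here and below, $C$ is independent of $n$ and $s\in[0,T]$. We bound $\langle f_s,B_s\rangle_n$ in each regime.

\smallskip
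\textbf{I.} \textit{Weak barrier.} Here $\chi=1$ and $B_s=(a_n-1)S_nV_s$, with $|a_n-1|\leq1+\alpha$. Since $\osc_r(V_s)\lesssim\min\{r/n,1\}$, \eqref{barrier} yields
\[
|\langle f_s,B_s\rangle_n|\lesssim\sum_{r\geq1}w_n(r)\osc_r(f_s)\lesssim\max_{r\leq\ell_n}\osc_r(f_s)+\tau_n .
\]
The nearest-neighbor path from $x<0$ to $y=x+r\geq0$ has one slow bond and $r-1$ fast ones. By the Cauchy--Schwarz inequality, \eqref{lambda} and \eqref{ell}, for $r\leq\ell_n$,
\begin{align*}
\osc_r(f_s)^2&\leq\Big(r+\frac1{a_n}\Big)\sum_{z\in\Z}\xi^n_{z,z+1}[f_s(z+1)-f_s(z)]^2\\
&\leq\Big(\ell_n+\frac1{a_n}\Big)\frac{n\,\mathcal E_n(f_s)}{\Theta(n)\,q(1)}\lesssim\Big(\ve_n+\frac1{\lambda_n}\Big)\mathcal E_n(f_s).
\end{align*}
Young's inequality now gives
\[
\langle f_s,B_s\rangle_n\leq\mathcal E_n(f_s)+C(\ve_n+\lambda_n^{-1}).
\]

\textbf{II.} \textit{Strong barrier.} Here $V_s$ is even, so $V_s'(0)=0$ and $\osc_r(V_s)\lesssim\min\{r/n,1\}^2$. We apply \eqref{barrier} to the pairs $(f_s,\chi V_s)$ and $(\chi f_s,V_s)$, and bound all the other oscillations by a constant. Since $\sum_{r\ge1} r\,q(r)<\infty$, we get from \eqref{ell}
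\[
|\langle f_s,B_s\rangle_n|\lesssim\lambda_n\sum_{r\geq1}r\,q(r)+\sum_{r\geq1}w_n(r)\min\Big\{\frac rn,1\Big\}\lesssim\lambda_n+\kappa_n\frac{\ell_n}n+\tau_n\lesssim\lambda_n+\ve_n .
\]

In both regimes, by \eqref{lambda}, the right-hand side of \eqref{energy} is bounded from above by a quantity which tends to zero uniformly in $s$. Hence $\|f_t\|_{2,n}\to0$.

We pass from $\ell^2$ to $\ell^1$ by Scheff\'e's argument. Both semigroups conserve mass, so
\[
\langle f_t,1\rangle_n=\langle\varphi,1\rangle_n-\langle P_t\varphi,1\rangle_n\longrightarrow\int\varphi-\int P_t\varphi=0 .
\]
Since $e^{tA_n}\varphi\geq0$, the negative part of $f_t$ is at most $P_t\varphi$, and $P_t\varphi(u)\lesssim(1+u^2)^{-1}$. Use this bound for $|x|>Rn$, where $R\geq1$ is an integer, and the Cauchy--Schwarz inequality for $|x|\leq Rn$. Then
\[
\|f_t\|_{1,n}=\langle f_t,1\rangle_n+2\|\max\{-f_t,0\}\|_{1,n}\leq\langle f_t,1\rangle_n+2\sqrt{3R}\,\|f_t\|_{2,n}+C/R .
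\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{rem}
The convergence in \eqref{hl} is in fact uniform in $t\in[0,T]$. By \eqref{riemann}, it is enough to check this for a product $G$ as in Section \ref{secchar}. Lemma \ref{lemdisc} and \eqref{barrier} give $\|\mathbb A_nG\|_{1,n}\lesssim1$, and hence $\mathcal E_n(G)\lesssim1$. By \eqref{gen} and Dynkin's formula, $\langle\pi^n_t,G\rangle$ is then the sum of a uniformly Lipschitz process and a martingale with second moment $O(n^{-d})$. As $t\mapsto\int G\rho_t$ is continuous, the claim follows from Doob's inequality and \eqref{hl} on a finite grid of times.
\end{rem}

\appendix

\section{Existence and uniqueness of weak solutions}\label{appuniq}

\begin{proof}[Proof of Lemma \ref{lemuniq}]
\textit{Existence.} The function $\rho_s=P_sg$ takes values in $[0,1]$ and tends to $g$ in $L^1_{\mathrm{loc}}$ as $s\to0$. Consider regime (II). For $s>0$, $\rho$ coincides on each half-space with a smooth solution of the heat equation which is even in $u_d$. So $\rho_s$ is smooth up to the hyperplane from each side, with zero normal derivative. For $G\in\SDisc$ and $s>0$, Green's formula on the two half-spaces gives
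\[
\frac d{ds}\int_{\R^d}\rho_sG_s=\int_{\R^d}\rho_s(\partial_s+\kappa\mathbb L_\Delta)G_s+\kappa\int_{\R^{d-1}}\big[(\rho_s\partial_{\hat e_d}G_s)(\hat u_\star,0^+)-(\rho_s\partial_{\hat e_d}G_s)(\hat u_\star,0^-)\big]\,d\hat u_\star .
\]
Integrate over $[\ve,t]$ and let $\ve\to0$. For $d=1$ this is the identity in (N$'$). For any $d$, the last term vanishes when $G\in\SNeu$, which gives (N). In regime (I), the same computation on $\R^d$ with $G\in\SDif$ has no boundary term and gives (H).

\smallskip
\textit{Uniqueness.} We use the classical duality argument. A weak solution of (N$'$) also solves (N), so let $\rho$ be a weak solution of (H) in regime (I), or of (N) in regime (II). Fix $t\in[0,T]$, and let $\varphi$, $\chi$ and $V$ be as in \eqref{chiV}. Take $\zeta\in C_c^\infty(\R^d)$, even in $u_d$ and equal to $1$ near the origin, and put $\zeta_R:=\zeta(\cdot/R)$ for $R\geq1$.

Define $H_s:=\zeta_RV_{t-s}$ for $s\in[0,t]$. Extend it to $s>t$ as $\theta(s)[H_t+(s-t)\partial_sH_t]$, where $\theta$ is a smooth compactly supported function equal to $1$ near $t$. Then $H\in\SDif$. In regime (II), $H$ is even in $u_d$, so $\chi H\in\SNeu$. In both regimes we thus have $\FDif(t,\rho,\chi H)=0$, that is,
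\[
\int_{\R^d}\rho_t\,\zeta_R\,\varphi-\int_{\R^d}g\,\zeta_R\,P_t\varphi=\kappa\int_0^t\int_{\R^d}\rho_s\,\chi\,\big(2\nabla\zeta_R\cdot\nabla V_{t-s}+V_{t-s}\,\Delta\zeta_R\big)\,d\hat u\,ds .
\]
The right-hand side is $O(1/R)$, because $\rho$ is bounded. Letting $R\to\infty$, we get $\int\rho_t\varphi=\int g\,P_t\varphi=\int\varphi\,P_tg$. This holds for every $\varphi\in C_c^\infty$ supported in one of the open half-spaces, so $\rho_t=P_tg$ almost everywhere.
\end{proof}

\section{Discrete convergences}\label{appdisc}

\begin{proof}[Proof of Lemma \ref{lemdisc}]
If $\gamma>2$, then $w_n(r)=r^2q(r)\min\{1,n/r\}$. Since $\sum_{r\ge1} r^2q(r)=\kappa<\infty$ and $\ell_n\to\infty$, we have $\kappa_n\to\kappa$ and $\tau_n\to0$. If $\gamma=2$, then $w_n(r)=\kappa\min\{1,n/r\}/(r\log n)$, so
\[
\kappa_n=\kappa\,\frac{\log\ell_n+O(1)}{\log n}\longrightarrow\kappa,\qquad \tau_n=\kappa\,\frac{\log(n/\ell_n)+O(1)}{\log n}\longrightarrow0 .
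\]
Hence $\ve_n\to0$ in both cases.

Let $D_hV:=V(\cdot+h)+V(\cdot-h)-2V$, so that $K_nV=\Theta(n)\sum_{r\geq1}q(r)D_{r/n}V$. For $h=r/n\leq1$, Taylor's formula gives $|D_hV(u)-h^2V''(u)|\lesssim Mh^3/(1+u^2)$. For $h=r/n>1$, we have $\|D_hV\|_{1,n}\leq4\|V\|_{1,n}\lesssim M$. Thus
\[
\|D_hV-h^2V''\|_{1,n}\lesssim Mh^3\quad(r\leq n),\qquad\qquad \|D_hV\|_{1,n}\lesssim Mh\min\{h,1\}\quad(r\geq1).
\]
Use the first bound for $r\leq\ell_n$ and the second one for $r>\ell_n$. Since $w_n(r)=\Theta(n)q(r)h\min\{h,1\}$, we obtain
\[
\|K_nV-\kappa_nV''\|_{1,n}\lesssim M\Big(\kappa_n\frac{\ell_n}n+\tau_n\Big)\lesssim M\ve_n .
\]
As $\|(\kappa_n-\kappa)V''\|_{1,n}\lesssim M\ve_n$, the lemma follows.
\end{proof}

\end{document}
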